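\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\covD}{\mathrm{cov}(\mathfrak D_{\mathit{fin}})}
\newcommand{\lv}{\mathfrak l_\vee}
\newcommand{\lc}{\mathfrak l_\circ}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}

\title[The exact length of chains of proper subgroups]{The exact length of chains of proper subgroups covering a Polish group}
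\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E17, 54H11; Secondary: 03E35, 54D20.}
\keywords{$Q$-point, $\sigma$-bounded group, Polish group, Roelcke precompactness, Menger property, cofinality of an ultrapower.}

\begin{document}

\begin{abstract}
Let $\cf^\ast(G)$ be the least length of an increasing chain of proper subgroups of a topological group $G$ such that each $\sigma$-bounded subset of $G$ lies in a member of the chain. We compute $\cf^\ast(G)$ for all non-locally compact Polish groups: it is one of two cardinals, and a local property of $G$ decides which. The larger one is the optimal upper bound for all analytic non-$\sigma$-bounded groups, and consistently it is smaller than $\mathfrak b(\LL)$ for every ultrafilter $\LL$. This improves a theorem of Banakh, Repov\v{s}, and Zdomskyy, and determines the Polish groups for which their assumption about $Q$-points can be dropped.
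\end{abstract}

\maketitle

\section{Introduction}

The group $\Sym(\w)$ is not the union of a countable chain of proper subgroups, as Macpherson and Neumann \cite{MN90} showed. The least length of a chain of proper subgroups which does cover it is denoted by $\cf(\Sym(\w))$. Thomas \cite{To98} introduced a variant $\cf^\ast(\Sym(\w))\geq\cf(\Sym(\w))$ of this cardinal, and Banakh, Repov\v{s}, and Zdomskyy \cite{BRZ11} extended it to topological groups and monoids.

A subset $A$ of a topological monoid $X$ is \emph{totally bounded} if for each neighborhood $U$ of $1$ we have $A\subset FU\cap UF$ for some finite $F\subset X$. Countable unions of such sets are called \emph{$\sigma$-bounded}. We write $\cf^\ast(X)$ for the least length of an increasing chain of proper submonoids of $X$ such that every $\sigma$-bounded set is contained in one of them. An upper bound on $\cf^\ast(X)$ includes the assertion that such a chain exists. For groups, \cite{BRZ11} distinguishes between chains of submonoids and chains of subgroups and asks whether the resulting cardinals can differ. They cannot, since a submonoid $X_\alpha$ may be replaced by the subgroup $X_\alpha\cap X_\alpha^{-1}$.

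For an ultrafilter $\U$ let $\mathfrak b(\U)$ be the cofinality of the ultrapower $(\w^\w,\leq_\U)$, and let $\mcf$ be the least of these cardinals. The main theorem of \cite{BRZ11} says that every analytic non-$\sigma$-bounded group $G$ satisfies
\begin{equation}\label{old}
\cf^\ast(G)\leq\mathfrak b(\LL)\quad\text{for each ultrafilter $\LL$ not coherent to a $Q$-point.}
\end{equation}
Here analytic groups are metrizable, and two ultrafilters are \emph{coherent} if some monotone surjection $\w\to\w$ maps them to the same ultrafilter. It was left open whether the assumption on $\LL$ is needed. Mildenberger and Shelah \cite{MS21} later proved the consistency of $\mcf<\cf(\Sym(\w))$, so it is needed for $\Sym(\w)$. Our aim is to find the optimal bound in \eqref{old} and, for Polish groups, the exact value of its left-hand side.

Let $\Lambda$ be the set of nondecreasing $f\in\w^\w$ with $f(n)>n$ for all $n$. It is closed under the pointwise maximum $f\vee g$ and under the composition $f\circ g$.

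\begin{definition}
A \emph{$\vee$-chain} (resp.\ \emph{$\circ$-chain}) is an increasing sequence $\la B_\alpha:\alpha<\lambda\ra$ of nonempty proper subsets of $\Lambda$ with union $\Lambda$, each of which is downward closed with respect to $\leq^\ast$ and closed under $\vee$ (resp.\ $\circ$). The least length of such a chain is denoted by $\lv$ (resp.\ $\lc$).
\end{definition}

\begin{definition}
A topological group has \emph{finite local width} if there is $k\geq1$ with the following property. For every neighborhood $V$ of $1$ there is a neighborhood $U$ of $1$ such that for every neighborhood $W$ of $1$ we have $U\subset(FW)^k$ for some finite $F\subset V$. Otherwise the group has \emph{infinite local width}.
\end{definition}

This is a local version of Rosendal's property $(\mathrm{OB}_k)$, see \cite{Ro13}. It holds with $k=2$ in each \emph{locally Roelcke precompact} group, that is, a group with a neighborhood of $1$ which for every $W$ is covered by finitely many sets $WxW$. Indeed, take a symmetric $U$ inside that neighborhood with $U^3\subset V$, and note that $x\in V$ whenever $W\subset U$ and $WxW$ meets $U$. Examples are $\Sym(\w)$, $\mathrm{Aut}(\mathbb Q,<)$, the homeomorphism group of $[0,1]$, and the unitary group of $\ell_2$ with the strong operator topology, see \cite{Ro13,Zi21}.

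On the other hand, $(FW)^k=F^kW^k$ if $W$ is invariant under conjugation. So a non-locally compact Polish group has infinite local width if it is a \emph{SIN group}, i.e., has a base of invariant neighborhoods of $1$. Any product of infinitely many non-compact locally compact groups also has infinite local width.

In \cite{BRZ11} the inequality \eqref{old} is derived from theorems about more general groups and monoids, and we recall the notions involved. A point $x$ of a topological monoid $X$ is \emph{left} (resp.\ \emph{right}) \emph{balanced} if for each neighborhood $U$ of $1$ there is another one, $V$, with $Vx\subset xU$ (resp.\ $xV\subset Ux$). These points form submonoids $B_L$ and $B_R$. We call $X$
\begin{itemize}
\item \emph{balanced} if $X=B_LU=UB_R$ for all neighborhoods $U$ of $1$ (so all topological groups are balanced);
\item \emph{$\w$-bounded} if for each such $U$ there is a countable $C$ with $X=CU=UC$;\footnote{The definition in \cite{BRZ11} mentions only $X=CU$, but the proof of Proposition~2.5 there uses both equalities. For groups there is no difference.}
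\item \emph{Menger} if for any neighborhoods $U_n$ of $1$ there are finite sets $F_n$ with $X=\bigcup_{n\in\w}(F_nU_n\cap U_nF_n)$.
\end{itemize}

We prove three theorems.

\begin{theorem}\label{bound}
If an $\w$-bounded balanced topological monoid $X$ has a finite power which is not Menger, then $\cf^\ast(X)\leq\lc$. If $X$ is moreover a SIN group, then $\cf^\ast(X)\leq\lv$.
\end{theorem}

\begin{theorem}\label{exact}
For every Polish group $G$ which is not locally compact,
$$\cf^\ast(G)=\begin{cases}\lc&\text{if $G$ has finite local width,}\\ \lv&\text{if $G$ has infinite local width.}\end{cases}$$
\end{theorem}

\begin{theorem}\label{con}
It is consistent with ZFC that $\lc=\w_1$ and $\mathfrak b(\LL)=\w_2$ for every ultrafilter $\LL$.
\end{theorem}

A Polish group is $\sigma$-bounded exactly when it is locally compact. Thus Theorem~\ref{exact} covers all Polish groups for which $\cf^\ast$ is defined. In particular $\lc=\cf^\ast(\Sym(\w))$, and hence $\lc\leq\mathfrak b(\LL)$ for every $\LL$ as in \eqref{old}. Theorem~\ref{bound} therefore strengthens \cite[Theorems~1.2 and~1.3]{BRZ11}, and it removes first countability from the first of them. By Theorem~\ref{con} the new bound can be strictly smaller than the old one for all choices of $\LL$ at once. It is also the best possible.

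\begin{corollary}\label{analytic}
Every analytic non-$\sigma$-bounded group $G$ satisfies
$$\mathfrak b\leq\cf^\ast(G)\leq\lc=\cf^\ast(\Sym(\w)).$$
There is an abelian analytic group $G$ with $\cf^\ast(G)=\mathfrak b$.
\end{corollary}

We can now say for which Polish groups the assumption about $Q$-points is needed.

\begin{corollary}\label{qpoints}
If a Polish group $G$ has infinite local width, then $\cf^\ast(G)\leq\mathfrak b(\U)$ for every ultrafilter $\U$. It is consistent that this inequality fails, for one and the same $\U$, for all non-locally compact Polish groups of finite local width.
\end{corollary}

In particular, $\lv<\lc$ is consistent. Let NCF be the statement that any two ultrafilters are coherent. It is asked in \cite{BRZ11} whether $\mathfrak u<\cf^\ast(\Sym(\w))$ implies NCF. We do not settle this, but for groups such as $\mathbb Z^\w$ or $\ell_2$ we get an equivalence.

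\begin{corollary}\label{ncf}
Let $G$ be a Polish group of infinite local width. Then NCF holds if and only if $\mathfrak u<\cf^\ast(G)$.
\end{corollary}

Thus NCF implies $\mathfrak b<\lv$. By Corollary~\ref{analytic}, the dichotomy of Theorem~\ref{exact} cannot be extended to analytic groups.

The result closest to Theorem~\ref{con} is the consistency of $\mathfrak b=\cf(\Sym(\w))<\mcf$, also proved in \cite{MS21}. It concerns arbitrary chains of subgroups and gives no upper bound on $\cf^\ast(\Sym(\w))$. Recall from \cite{MST06} that $\covD$ is the least number of sets covering $\w^\w$, none of which has a dominating closure under $\vee$. By Lemma~\ref{basic} below, Theorem~\ref{con} also gives the consistency of $\covD<\mcf$. We do not know whether $\mcf$ can exceed the successor of $\lc$.

All filters are on $\w$ and contain the cofinite sets. For $f\in\Lambda$ we write $f^k$ for the $k$-th iterate of $f$, and for a subset $A$ of a monoid we write $A^k$ for the set of products of $k$ elements of $A$.

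\section{Proofs}

Note that $f\vee g\leq f\circ g$ for $f,g\in\Lambda$. Also, if a subset of $\Lambda$ is closed under $\vee$ or under $\circ$, then so is its downward closure with respect to $\leq^\ast$.

\begin{lemma}\label{basic}
The cardinals $\lv$ and $\lc$ exist, and $\covD\leq\lv\leq\min\{\lc,\mcf\}$.
\end{lemma}

\begin{proof}
Enumerate a dominating subset of $\Lambda$ in type $\mathfrak d$. Closing its nonempty proper initial segments under $\circ$ and then downwards, we get a $\circ$-chain. Every $\circ$-chain is a $\vee$-chain. If $\la b_\alpha:\alpha<\mathfrak b(\U)\ra$ is increasing and cofinal in $(\Lambda,\leq_\U)$, then the sets $\{f\in\Lambda:f\leq_\U b_\alpha\}$ form a $\vee$-chain. Finally, the downward closures in $\w^\w$ of the members of a $\vee$-chain cover $\w^\w$, are closed under $\vee$, and are not dominating.
\end{proof}

By a \emph{frame} in a topological monoid $X$ we mean a sequence of open neighborhoods $U_n$ of $1$ and finite sets $L_n,R_n\ni1$ such that for all $n$:
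\begin{itemize}
\item[(F1)] $U_{n+1}^3\subset U_n$, $L_n^2\subset L_{n+1}$, and $R_n^2\subset R_{n+1}$;
\item[(F2)] $U_{n+1}l\subset lU_n$ for $l\in L_{n+1}$, and $rU_{n+1}\subset U_nr$ for $r\in R_{n+1}$;
\item[(F3)] $X=\bigcup_mL_mU_n=\bigcup_mU_nR_m$.
\end{itemize}

\begin{lemma}\label{frame}
Let $X$ be $\w$-bounded and balanced, and let $O_n$, $n\in\w$, be neighborhoods of $1$. Then $X$ has a frame with $U_n\subset O_n$ for all $n$. If $X$ is a separable metrizable group, we may also require that the $U_n$ are symmetric and form a base at $1$, and that $L_n=R_n=L_n^{-1}$.
\end{lemma}

\begin{proof}
Given a neighborhood $U$ of $1$, take a neighborhood $V$ with $V^2\subset U$ and a countable $C$ with $X=CV$. Since $C\subset B_LV$, there is a countable $C'\subset B_L$ with $X=C'U$. Likewise $X=UC''$ for a countable $C''\subset B_R$.

Now at step $n$ choose first finite $L_n\subset B_L$ and $R_n\subset B_R$, and then a sufficiently small $U_n$, so that (F1) and (F2) hold. To get (F3), put each element of the sets $C',C''$ associated with $U_n$ into $L_m$, resp.\ $R_m$, at some later step $m$. In a separable metrizable group the additional requirements can be met at every step.
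\end{proof}

Given a frame, we associate with $x\in X$ the function $\rho_x\in\Lambda$ defined by
$$\rho_x(n)=\min\{m>n:x\in L_mU_n\cap U_nR_m\}.$$
The second part of the next lemma takes the place of the semi-direct products of \cite{BRZ10}, through which $Q$-points enter the proof of \eqref{old}.

\begin{lemma}\label{rho}
\begin{enumerate}
\item If $A$ is $\sigma$-bounded, then $\{\rho_x:x\in A\}$ is $\leq^\ast$-bounded.
\item If $f=\rho_x\vee\rho_y$, then $\rho_{xy}\leq f^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $A$ is totally bounded. Given $n$, choose a finite $F$ with $A\subset FU_{n+1}\cap U_{n+1}F$, and $m>n$ with $F\subset L_mU_{n+1}\cap U_{n+1}R_m$. Then $\rho_x(n)\leq m$ for all $x\in A$.

(2) Fix $n$ and put $m=f(n+1)\geq n+2$. By (F1) and (F2),
$$xy\in L_{f(m)}U_m\cdot L_mU_{n+1}\subset L_{f(m)}L_mU_{m-1}U_{n+1}\subset L_{f(m)+1}U_n.$$
Similarly $xy\in U_{n+1}R_m\cdot U_mR_{f(m)}\subset U_nR_{f(m)+1}$. Hence $\rho_{xy}(n)\leq f(m)+1\leq f^4(n)$.
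\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The assumption gives neighborhoods $O_n$ of $1$ such that
\begin{itemize}
\item[$(*)$] for any finite sets $F_n\subset X$ there is a finite $K\subset X$ which is contained in none of the sets $F_nO_n\cap O_nF_n$.
\end{itemize}
Take a frame with $U_n\subset O_n$ and a $\circ$-chain $\la B_\alpha:\alpha<\lc\ra$. By Lemma~\ref{rho}, the sets $X_\alpha=\{x:\rho_x\in B_\alpha\}$ are submonoids, and every $\sigma$-bounded set lies in one of them. Fix $\alpha$ and $g\in\Lambda\setminus B_\alpha$. If $K\subset X_\alpha$ is finite and nonempty, then $\bigvee_{x\in K}\rho_x\in B_\alpha$, so this function does not dominate $g$. Therefore
\begin{equation}\label{often}
K\subset L_{g(n)}U_n\cap U_nR_{g(n)}\quad\text{for infinitely many }n.
\end{equation}
By $(*)$ with $F_n=L_{g(n)}\cup R_{g(n)}$ we get $X_\alpha\neq X$.

Now let $X$ be a SIN group. Choose invariant neighborhoods $W_n$ with $W_n^{n}\subset O_n$, a frame with $U_n\subset W_n$, and a $\vee$-chain $\la B_\alpha:\alpha<\lv\ra$. Let $X_\alpha$ be the submonoid generated by $\{x:\rho_x\in B_\alpha\}$, and let $g\in\Lambda\setminus B_\alpha$. Finite sets of generators still satisfy \eqref{often}. So each finite subset of $X_\alpha$ is contained, for some $n$, in $(L_{g(n)}W_n)^n=L_{g(n)}^nW_n^n=W_n^nL_{g(n)}^n$. Again $(*)$ shows that $X_\alpha\neq X$.
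\end{proof}

From here until the end of the proof of Theorem~\ref{exact}, $G$ is a Polish group with a frame as in the last sentence of Lemma~\ref{frame}. We write $D_n=L_n=R_n$. Then $D=\bigcup_nD_n$ is a dense subgroup, and $dU_{n+1}d^{-1}\subset U_n$ for $d\in D_{n+1}$.

We begin with the lower bounds. Call $\la y_i:i\in\w\ra$ a \emph{block sequence with intervals $[a_i,b_i]$} if $y_i\in U_{a_i}\cap D_{b_i}$ and $2\leq a_i\leq b_i\leq a_{i+1}-2$ for all $i$. By induction,
\begin{equation}\label{partial}
y_0\cdots y_i\in D_{b_i+1}.
\end{equation}

\begin{lemma}\label{block}
The product $y_0y_1\cdots$ of a block sequence converges. For $f\in\Lambda$, the set $P_f$ of products of block sequences with $b_i\leq f(a_i)$ for all $i$ is totally bounded.
\end{lemma}

\begin{proof}
Put $w_i=y_0\cdots y_{i-1}$, with $w_0=1$. By \eqref{partial}, $w_i\in D_{a_i-1}$. For $l>i$, (F1) gives $w_i^{-1}w_l\in U_{a_i}\cdots U_{a_{l-1}}\subset U_{a_i}^2\subset U_{a_i-1}$. Conjugating by $w_i$ we get $w_lw_i^{-1}\in U_{a_i-2}$. Polish groups are complete in the two-sided uniformity, so $w_i$ converges to some $x$. Since $\overline{U_{a_i}^2}\subset U_{a_i-1}$, we have $x\in w_iU_{a_i-1}\subset U_{a_i-2}w_i$.

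Suppose that $b_i\leq f(a_i)$ for all $i$. Given $n$, take the least $i$ with $a_i\geq n+2$. Then $x\in w_iU_n\cap U_nw_i$, and $w_i$ belongs to the finite set $D_{f(n+1)+1}$.
\end{proof}

Say that $y\in G$ is \emph{$f$-small on $[a,b]$} if $y\in U_p\cap D_q$ for some $a\leq p\leq q\leq b$ with $q\leq f(p)$. Put $f^+(n)=f(n+1)+2$.

\begin{lemma}\label{split}
Let $\Phi\subset\Lambda$ be finite and nonempty, let $N\geq1$, and let $[a_i,b_i]$ be intervals with $a_{i+1}-b_i\to\infty$. Let $x=z_0z_1\cdots$ be a convergent product of elements of $D$. Suppose that for all large $i$ the element $z_i$ is a product of at most $N$ factors, each of them $f$-small on $[a_i,b_i]$ for some $f\in\Phi$. Then $x$ lies in the subgroup generated by $D\cup\bigcup_{f\in\Phi}P_{f^+}$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be a list of $\Phi$ repeated $N$ times. Discarding finitely many $z_i$ and inserting factors equal to $1$, we may assume that $a_0\geq3$ and that for all $i$ we have $a_{i+1}\geq b_i+r+5$ and $z_i=y_{i,1}\cdots y_{i,r}$, where $y_{i,j}$ is $f_j$-small on $[a_i,b_i]$. Let $p_{i,j}\leq q_{i,j}$ witness this.

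By recursion on $i$ we construct $r$ block sequences $\la y'_{i,j}:i\in\w\ra$ with intervals $[p_{i,j}-1,q_{i,j}+2]$. These intervals are spaced as the definition requires. Writing $w_{i,j}=y'_{0,j}\cdots y'_{i-1,j}$, we shall have
\begin{equation}\label{rearr}
w_{i,1}\cdots w_{i,r}=z_0\cdots z_{i-1}.
\end{equation}
At step $i$ put $t_j=w_{i,j+1}\cdots w_{i,r}$ for $0\leq j\leq r$, and $y'_{i,j}=t_jy_{i,j}t_j^{-1}$ for $j\geq1$. If $i=0$, then $t_j=1$. Otherwise $w_{i,j}\in D_{b_{i-1}+3}$ by \eqref{partial}, so $t_j\in D_{b_{i-1}+3+r}$. In both cases $t_j\in D_{a_i}$, and hence $y'_{i,j}\in U_{p_{i,j}-1}\cap D_{q_{i,j}+2}$. Moreover, $w_{i+1,j}=t_{j-1}y_{i,j}t_j^{-1}$. The product of these elements is $t_0z_i$, which proves \eqref{rearr} for $i+1$.

Since $q_{i,j}+2\leq f_j^+(p_{i,j}-1)$, the limit $x_j=\lim_iw_{i,j}$ belongs to $P_{f_j^+}$. By \eqref{rearr}, $x=x_1\cdots x_r$.
\end{proof}

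Finite local width allows us to cut a single block at prescribed places.

\begin{lemma}\label{cut}
Suppose that $k$ witnesses that $G$ has finite local width. There is $h\in\Lambda$ such that for all $s\geq1$ and $m_0\leq\dots\leq m_s$, every $z\in U_{h(m_0)}\cap D_{m_s}$ is a product of at most $(2k)^s$ elements of $\bigcup_{l=1}^s\big(U_{m_{l-1}}\cap D_{h^{2s}(m_l)}\big)$.
\end{lemma}

\begin{proof}
For each $a$ choose $h_0(a)$ such that for every $m$ there is a finite $F\subset U_a$ with $U_{h_0(a)}\subset(FU_{m+1})^k$. Approximating the points of $F$ by points of $D$, we get a finite $F_{a,m}\subset D\cap U_a$ with $U_{h_0(a)}\subset(F_{a,m}U_m)^k$.

Let $z\in D\cap U_{h_0(a)}$, and write $z=d_1u_1\cdots d_ku_k$ with $d_j\in F_{a,m}$ and $u_j\in U_m$. As $U_m$ is open, we can move $u_1,\dots,u_{k-1}$ slightly into $D$ and solve for $u_k$, so that all $u_j$ lie in $D\cap U_m$. Fix one such factorization for each triple $(a,m,z)$. For a given $b$ there are only finitely many triples with $a\leq m\leq b$ and $z\in D_b$. So a sufficiently large $h\geq h_0$ in $\Lambda$ has the following property:
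\begin{itemize}
\item[$(**)$] if $a\leq m\leq b$, then each $z\in U_{h(a)}\cap D_b$ is a product of $2k$ elements of $(U_a\cap D_{h(m)})\cup(U_m\cap D_{h(b)})$.
\end{itemize}
We now use induction on $s$. The case $s=1$ is trivial. For $s>1$ apply $(**)$ with $(a,m,b)=(m_0,h(m_1),h(m_s))$. The factors in $U_{m_0}\cap D_{h^2(m_1)}$ are of the required kind. To the factors in $U_{h(m_1)}\cap D_{h^2(m_s)}$ apply the induction hypothesis for the sequence $m_1\leq\dots\leq m_{s-1}\leq h^2(m_s)$.
\end{proof}

The first part of the next proposition extends \cite[Lemma~2.8]{BRZ11} from $\Sym(\w)$ to all Polish groups. The reduction to a comeager set is taken from there.

\begin{proposition}\label{generate}
There are $\sigma$-bounded sets $T_f\subset G$, $f\in\Lambda$, such that $\bigcup_{f\in C}T_f$ generates $G$ whenever $C\subset\Lambda$ and one of the following holds:
\begin{enumerate}
\item the closure of $C$ under $\vee$ is dominating;
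\item the closure of $C$ under $\circ$ is dominating, and $G$ has finite local width.
\end{enumerate}
\end{proposition}

\begin{proof}
If $G$ has finite local width, take $k$ and $h$ from Lemma~\ref{cut}. Otherwise let $h\in\Lambda$ be arbitrary. Put $T_f=D\cup\bigcup_{c\in\w}P_{(h^c\circ f)^+}$, and let $H(n)=h^{n+2}(n+1)+1$. The set
$$E=\bigcap_{N\in\w}\bigcup_{n\geq N}D_nU_{H(n)}$$
is a $G_\delta$ containing $D$, so $G=EE^{-1}$ by the Baire theorem. It suffices to show that each $x\in E$ lies in the subgroup generated by $\bigcup_{f\in C}T_f$.

Choose $n_i$ and $d_i\in D_{n_i}$ with $x\in d_iU_{H(n_i)}$ and $n_{i+1}\geq H(n_i)$. Put
$$z_i=d_i^{-1}d_{i+1},\qquad a_i=h^{n_i+1}(n_i+1),\qquad b_i=n_{i+1}+1.$$
Then $d_0^{-1}x=z_0z_1\cdots$, $a_i\leq b_i$, and $z_i\in U_{H(n_i)}^2\cap D_{b_i}\subset U_{h(a_i)}\cap D_{b_i}$. Since $a_{i+1}=h^{b_i}(b_i)$, we have $a_{i+1}-h^c(b_i)\to\infty$ for each fixed $c$. Take $g\in\Lambda$ with $g(a_i)\geq b_i$ for all $i$.

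In case (1) there is a finite $\Phi\subset C$ with $g\leq^\ast\bigvee\Phi$. For large $i$ the element $z_i$ is $f$-small on $[a_i,b_i]$ for some $f\in\Phi$, and Lemma~\ref{split} applies.

In case (2) there are $f_1,\dots,f_s\in C$ with $g\leq^\ast f_s\circ\dots\circ f_1$. For large $i$ put $m_0=a_i$ and $m_l=\min\{f_l(m_{l-1}),b_i\}$, so that $m_s=b_i$. By Lemma~\ref{cut}, $z_i$ is a product of at most $(2k)^s$ factors, each of which is $(h^{2s}\circ f_l)$-small on $[a_i,h^{2s}(b_i)]$ for some $l$. Apply Lemma~\ref{split} to these intervals.
\end{proof}

We turn to the upper bound for groups of infinite local width. It is well known that some cell $A$ of any finite partition of a group $G$ satisfies $G=FAA^{-1}$ with $F$ finite, see \cite{BPS}. The usual inductive proof has the following local version. Its combination with a category argument below is in the spirit of Newelski's work on type-definable groups \cite{Ne03}.

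\begin{lemma}\label{partition}
If $U_p\subset A_1\cup\dots\cup A_K$, then $U_{p+2K}\subset FA_jA_j^{-1}$ for some $j$ and some finite $F\subset U_p$.
\end{lemma}

\begin{proof}
Suppose not, and put $q=p+2K$. For $j\leq K$ we find finite sets $F_j\subset U_{q-j}$ with $U_{p+j}\subset F_j\bigcup_{l>j}A_l$. For $j=K$ this is absurd.

Let $F_0=\{1\}$. Given $F=F_j$ with $j<K$, write $A=A_{j+1}$ and $A'=\bigcup_{l>j+1}A_l$, and note that $q-j\geq p+j+1$. Pick $v\in U_q\setminus FAA^{-1}$, so that $vA\cap FA=\emptyset$. Let $x\in U_{p+j+1}\setminus FA'$. Then $x=ua$ with $u\in F$ and $a\in A$, and
$$va=vu^{-1}x\in U_{p+j+1}^3\subset U_{p+j}\subset FA\cup FA'.$$
Hence $va\in FA'$ and $x\in Fv^{-1}FA'$. So $F_{j+1}=F\cup Fv^{-1}F\subset U_{q-j-1}$ is as required.
\end{proof}

\begin{proposition}\label{proper}
Suppose that $G$ has infinite local width, and let $B$ be a member of a $\vee$-chain. Then $Y_B=\{x\in G:\rho_{dxe}\in B\text{ for all }d,e\in D\}$ generates a proper subgroup of $G$.
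\end{proposition}

\begin{proof}
Write $Y=Y_B$. We have $\rho_{x^{-1}}=\rho_x$, and for $d\in D$ we have $\rho_d(n)=n+1$ for all large $n$. Thus $D\subset Y=Y^{-1}=DYD$, and $Y$ generates $\bigcup_kY^k$. Fix $g\in\Lambda\setminus B$.

Choose an increasing $v\in\w^\w$ such that $V_k=U_{v(k)}$ witnesses the failure of finite local width for the exponent $2k+4$. So for every $q$ and all large $n$,
\begin{equation}\label{wide}
U_q\not\subset(FU_n)^{2k+4}\quad\text{for all finite }F\subset V_k.
\end{equation}
Let $A_k(n,m)$ be the closure of $((D_m\cap V_k)U_n)^k$, and consider the closed sets
$$Z_i(n,m)=\bigcup_{1\leq k\leq i}A_k(n,m)D_i.$$

\begin{claim}
For every nonempty open $O\subset G$ and every $i$ there is $N(O,i)$ such that $O\not\subset Z_i(n,m)$ for all $n\geq N(O,i)$ and all $m$.
\end{claim}

Indeed, choose $x\in O$ and $p\geq v(i)$ with $U_px\subset O$. Put $q=p+2i|D_i|$, and let $n$ be so large that \eqref{wide} holds for all $k\leq i$. Suppose that $O\subset Z_i(n,m)$. Then $U_p$ is covered by the $i|D_i|$ sets $A_k(n,m)dx^{-1}$. Right translation of a set $A$ does not change $AA^{-1}$. So Lemma~\ref{partition} gives $k\leq i$ and a finite $F\subset U_p\subset V_k$ with $U_q\subset FAA^{-1}$, where $A=A_k(n,m)$. The set $F'=D_m\cap V_k$ is symmetric and contains $1$, whence $A\subset(F'U_n)^{k+1}$ and $A^{-1}\subset(F'U_n)^{k+2}$. Thus $U_q\subset((F\cup F')U_n)^{2k+4}$, contrary to \eqref{wide}. This proves the claim.

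Fix a complete compatible metric on $G$. Starting with $O_0=O_1=G$, choose numbers $n_0<n_1<\cdots$ and nonempty open sets $O_i$ such that
$$n_i\geq N(O_i,i),\qquad \overline{O_{i+2}}\subset O_i\setminus Z_i(n_i,g(n_{i+1})),\qquad \mathrm{diam}\,O_{i+2}\leq2^{-i}.$$
The choices are made in the order $n_0,n_1,O_2,n_2,O_3,\dots$. Let $x_0\in\bigcap_iO_{2i}$ and $x_1\in\bigcap_iO_{2i+1}$. No set $Z_i(n_i,g(n_{i+1}))$ contains both $x_0$ and $x_1$.

Assume that $x_0,x_1\in Y^k$ for some $k\geq1$. Given a product $u_1\cdots u_k$ of elements of $Y$, we can put $d_0=1$ and successively choose $d_j\in D$ with $d_{j-1}u_jd_j^{-1}\in U_{v(k)+1}$. Hence for $\varepsilon=0,1$ we can write
$$x_\varepsilon=y_{\varepsilon,1}\cdots y_{\varepsilon,k}\,e_\varepsilon,\qquad y_{\varepsilon,j}\in Y\cap U_{v(k)+1},\quad e_\varepsilon\in D.$$
As in \eqref{often}, there are infinitely many $n>v(k)$ such that all $y_{\varepsilon,j}$ lie in $D_{g(n)}U_n$. For such $n$ they lie in $(D_{g(n)}\cap V_k)U_n$, because $U_{v(k)+1}U_n\subset V_k$. Take such an $n$ in an interval $[n_i,n_{i+1})$ with $i\geq k$ and $e_0,e_1\in D_i$. Then $x_0,x_1\in Z_i(n_i,g(n_{i+1}))$, a contradiction.
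\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
An analytic group all of whose finite powers are Menger is $\sigma$-bounded \cite[Claim~2.7]{BRZ11}. So Theorem~\ref{bound} gives $\cf^\ast(G)\leq\lc$. Suppose that $G$ has infinite local width, and take a $\vee$-chain $\la B_\alpha:\alpha<\lv\ra$. If $A\subset G$ is $\sigma$-bounded, then so is $DAD$, and by Lemma~\ref{rho} the set $A$ lies in some $Y_{B_\alpha}$. By Proposition~\ref{proper}, the subgroups generated by the sets $Y_{B_\alpha}$ witness $\cf^\ast(G)\leq\lv$.

Conversely, let $\la G_\alpha:\alpha<\cf^\ast(G)\ra$ be a chain of subgroups as in the definition of $\cf^\ast(G)$. The sets $C_\alpha=\{f\in\Lambda:T_f\subset G_\alpha\}$ increase and cover $\Lambda$, and we may assume that they are nonempty. Close each $C_\alpha$ under $\vee$ and then downwards. By Proposition~\ref{generate}(1) the result is a $\vee$-chain, so $\lv\leq\cf^\ast(G)$. If $G$ has finite local width, we close under $\circ$ instead and obtain $\lc\leq\cf^\ast(G)$ from Proposition~\ref{generate}(2).
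\end{proof}

\begin{proof}[Proof of Corollary~\ref{analytic}]
The upper bound follows from \cite[Claim~2.7]{BRZ11} and Theorems~\ref{bound} and~\ref{exact}. For the lower bound take a frame in which the $U_n$ form a base. The sets $\{x:\rho_x\leq^\ast f\}$ are then $\sigma$-bounded, and hence so are all sets of size less than $\mathfrak b$. A set containing a point outside each member of a witnessing chain is not $\sigma$-bounded. Thus $\cf^\ast(G)\geq\mathfrak b$.

Let $K_n$ be the discrete vector space over $\mathbb Z/2\mathbb Z$ with basis $\w^n$. For $x\in\w^\w$ put $\hat x=\la x\uhr n:n\in\w\ra\in\prod_nK_n$. The subgroup $G$ generated by these points is analytic. If $s\subset\w^\w$ is finite and $n$ is large, then the $n$-th coordinate of $\hat s=\sum_{x\in s}\hat x$ is the sum of the distinct basis vectors $x\uhr n$, $x\in s$. In particular, the points $\hat x$ are linearly independent. A totally bounded set has a finite projection to each $K_n$. So for every $\sigma$-bounded $A\subset G$ the set $\bigcup\{s:\hat s\in A\}$ is $\leq^\ast$-bounded.

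Let $\la b_\alpha:\alpha<\mathfrak b\ra$ be $\leq^\ast$-increasing and unbounded, and let $G_\alpha$ be generated by $\{\hat x:b_\alpha\not\leq^\ast x\}$. These subgroups increase, every $\sigma$-bounded set lies in one of them, and $\hat b_\alpha\notin G_\alpha$. Hence $\cf^\ast(G)=\mathfrak b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qpoints}]
A group of infinite local width is not locally compact, so the first assertion follows from Theorem~\ref{exact} and Lemma~\ref{basic}. For the second, use the model of $\mcf<\cf(\Sym(\w))$ from \cite{MS21}. There each of the groups in question satisfies $\cf^\ast(G)=\cf^\ast(\Sym(\w))\geq\cf(\Sym(\w))>\mcf$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ncf}]
We know that $\covD\leq\cf^\ast(G)\leq\mcf$. NCF implies $\mathfrak u<\mathfrak d$ \cite{Bl86} and $\covD=\mathfrak d$ \cite[proof of Theorem~1.10]{BRZ11}. Conversely, an ultrafilter with $\mathfrak u$ generators is coherent to every $\U$ with $\mathfrak b(\U)>\mathfrak u$ \cite[Theorem~12]{BM99}. Since coherence is transitive, $\mathfrak u<\mcf$ implies NCF.
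\end{proof}

\section{Appendix}

Here we prove Theorem~\ref{con}. As in the work of Mildenberger, Shelah, and Tsaban \cite{MST06}, we guess ultrafilters by a diamond sequence along a finite support iteration, and add functions which bound the old ones modulo the guessed ultrafilter. Their iteration makes $\covD$ large. Ours has to keep it small, and for this we carry $\w_1$ auxiliary ultrafilters through the construction.

The ground model $V$ satisfies GCH and $\diamondsuit(S)$, where $S=\{\delta<\w_2:\cf(\delta)=\w_1\}$. Fix in $V$ a $\leq^\ast$-increasing dominating sequence $\la c_\alpha:\alpha<\w_1\ra$ in $\Lambda$, and put $e_\alpha(n)=c_\alpha^{n+1}(n)$. In any ccc extension of $V$ define, for $f\in\Lambda$,
$$S_\alpha(f)=\{n\in\w:f(m)\leq c_\alpha(m)\text{ for all }m\in[n,e_\alpha(n)]\}.$$
A sequence of filters $\vec\V=\la\V_\alpha:\alpha<\w_1\ra$ is \emph{admissible} if for each $f\in\Lambda$ and all but countably many $\alpha$ the set $S_\alpha(f)$ is $\V_\alpha$-positive, i.e., meets all elements of $\V_\alpha$. An admissible sequence of ultrafilters is called \emph{good}. In $V$ all sequences of ultrafilters are good. A filter from a smaller model is identified with the filter it generates, and sequences of filters are extended coordinatewise.

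\begin{lemma}\label{good}
\begin{enumerate}
\item If there is a good sequence, then $\lc=\w_1$.
\item Under CH every admissible sequence extends to a good one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $C_\alpha=\{f\in\Lambda:S_\beta(f)\in\V_\beta\text{ for all }\beta\geq\alpha\}$ increase and cover $\Lambda$. Let $f_1,\dots,f_s\in C_\alpha$. For each of the infinitely many $n\geq s$ in $\bigcap_lS_\alpha(f_l)$, induction on $l\leq s$ gives $f_l\circ\dots\circ f_1(n)\leq c_\alpha^l(n)<e_\alpha(n)$. So the closure of $C_\alpha$ under $\circ$ is not dominating, and we get a $\circ$-chain of length $\w_1$. Clearly no $\circ$-chain is countable.

(2) Write $\Lambda$ as an increasing union of countable $\vee$-closed sets $\Lambda_i$, $i<\w_1$. Choose $\gamma_i<\w_1$ such that $S_\alpha(f)$ is $\V_\alpha$-positive for all $f\in\Lambda_i$ and $\alpha\geq\gamma_i$. Since $S_\alpha(f\vee g)=S_\alpha(f)\cap S_\alpha(g)$, some ultrafilter contains $\V_\alpha$ and all $S_\alpha(f)$ with $f\in\bigcup\{\Lambda_i:\gamma_i\leq\alpha\}$. These ultrafilters form a good sequence.
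\end{proof}

For $g\in\Lambda$ put $I_g(n)=\{m:m\leq g(n)\text{ and }n\leq g(m)\}$ and $I_g(A)=\bigcup_{n\in A}I_g(n)$. The sets $I_g(n)$ are finite, contain $[n,g(n)]$, and their minima tend to infinity. For $0<\beta<\gamma<\w_1$ we say that $\vec\V$ is \emph{$(g,\beta,\gamma)$-separated} if there are $A\in\bigcap_{\alpha<\beta}\V_\alpha$ and $A'\in\bigcap_{\beta\leq\alpha<\gamma}\V_\alpha$ with $I_g(A)\cap I_g(A')=\emptyset$. It is \emph{separated} if this holds for all $g,\beta,\gamma$.

Let $\dot f$ be a name for an element of $\Lambda$. An \emph{interpretation of $\dot f$ below $p$} is an $h\in\Lambda$ for which there are conditions $p\geq p_0\geq p_1\geq\cdots$ with $p_m\Vdash\dot f\uhr m=h\uhr m$. If $n\in S_\alpha(h)$, then some $p_m$ forces $n\in S_\alpha(\dot f)$.

In the next two lemmas $W$ is a ccc extension of $V$ satisfying CH.

\begin{lemma}\label{cohen}
Let $\vec\V$ be good in $W$, let $0<\beta<\gamma<\w_1$, and let $Z\subset\w$ be a Cohen real over $W$. In $W[Z]$ the sequence $\vec\V$ extends to a good sequence which is $(g,\beta,\gamma)$-separated for all $g\in\Lambda\cap W$.
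\end{lemma}

\begin{proof}
Given a name $\dot f$, choose an interpretation $h_p$ below each of the countably many conditions $p$. For all large $\alpha$ every $S_\alpha(h_p)$ is in $\V_\alpha$, and then $S_\alpha(\dot f)$ is forced to be $\V_\alpha$-positive. So $\vec\V$ is admissible in $W[Z]$.

For $g\in\Lambda\cap W$ put $Z_g=\{n:I_g(n)\subset Z\}$ and $Z'_g=\{n:I_g(n)\cap Z=\emptyset\}$. These sets decrease as $g$ grows, and by genericity they meet every infinite subset of $\w$ from $W$. Add all $Z_g$ to $\V_\alpha$ for $\alpha<\beta$, and all $Z'_g$ to $\V_\alpha$ for $\beta\leq\alpha<\gamma$. This gives the required separation. Only countably many filters have changed, so Lemma~\ref{good}(2) applies.
\end{proof}

For a filter $\F$ let $\QQ(\F)$ be the Mathias forcing relative to $\F$. Its conditions are pairs $(s,E)$, where $E\in\F$ and $s\subset\min E$. We have $(t,E')\leq(s,E)$ if $s\subset t\subset s\cup E$ and $E'\subset E$. This poset is $\sigma$-centered, and the compatibility of two conditions does not depend on $\F$.

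A set $T\subset\w$ \emph{satisfies} $(s,E)$ if $s\subset T\subset s\cup E$. Conditions satisfied by the same set are compatible. Let $M\ni\F$ be a countable elementary submodel of a large $H(\theta)$. We call $T$ \emph{$\F$-generic over $M$} if it satisfies a condition from each predense subset of $\QQ(\F)$ belonging to $M$. In this case $s\cup(T\setminus n)$ is also $\F$-generic over $M$ for all $s\subset n$, because the cones below $(T\cap n,\w\setminus n)$ and $(s,\w\setminus n)$ are canonically isomorphic.

\begin{lemma}\label{mathias}
In $W$, let $\vec\V$ be good and separated, and let $\LL$ be an ultrafilter. There is a filter $\F$ such that in the extension by $\QQ(\F)$:
\begin{enumerate}
\item some function bounds $\w^\w\cap W$ modulo every ultrafilter extending $\LL$;
\item $\vec\V$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $W$. There is $\beta<\w_1$ such that
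\begin{equation}\label{far}
\text{for all $\gamma\in(\beta,\w_1)$ and $w\in\Lambda$ there is $A\in\bigcap_{\beta\leq\alpha<\gamma}\V_\alpha$ with $I_w(A)\notin\LL$.}
\end{equation}
Indeed, if $0$ does not have this property, then there are $\beta>0$ and $g$ such that $I_g(A)\in\LL$ for all $A\in\bigcap_{\alpha<\beta}\V_\alpha$. This $\beta$ satisfies \eqref{far}, since $\vec\V$ is $(g\vee w,\beta,\gamma)$-separated.

Enumerate $\Lambda=\{g_i:i<\w_1\}$ and $H(\w_1)=\{\sigma_i:i<\w_1\}$. By recursion on $i<\w_1$ we choose countable models $M_i\subset M_i'$, both elementary in $H(\theta)$, sets $T_i,A_i,E_i\subset\w$, an ordinal $\gamma_i<\w_1$, and $w_i\in\Lambda$. Let $\F_i$ be the filter generated by the cofinite sets and $\{E_l:l<i\}$. We require:
\begin{itemize}
\item[(a)] $\sigma_i,\la E_l:l<i\ra\in M_i$, and $M'_l\subset M_i$ for $l<i$;
\item[(b)] $T_i$ is $\F_i$-generic over $M_i$, $I_{g_i}(T_i)\notin\LL$, and $T_i\in M_i'$;
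\item[(c)] $\gamma_i$ exceeds $\beta$ and all earlier $\gamma_l$, and $S_\alpha(h)\in\V_\alpha$ for all $\alpha\geq\gamma_i$ and $h\in\Lambda\cap M'_i$;
\item[(d)] $g_i\leq w_i$, and $h\circ e_\alpha\leq^\ast w_i$ for all $\alpha<\gamma_i$ and $h\in\Lambda\cap M'_i$;
\item[(e)] $A_i\in\bigcap_{\beta\leq\alpha<\gamma_i}\V_\alpha$ and $I_{w_i^2}(A_i)\notin\LL$;
\item[(f)] $E_i=T_i\cup I_{w_i}(A_i)$.
\end{itemize}
By genericity $T_i$ is infinite and $T_i\subset^\ast E_l$ for all $l\leq i$, so the filters remain proper. Goodness gives (c), countability gives (d), and \eqref{far} gives (e).

To obtain (b), build alternately two decreasing sequences in $\QQ(\F_i)\cap M_i$, each meeting all dense sets from $M_i$. Before extending a condition, remove from its second coordinate all numbers up to $g_i^2(m)$, where $m$ bounds both stems built so far. The unions $T,T'$ of the stems along the two sequences are $\F_i$-generic over $M_i$, and $I_{g_i}(T)\cap I_{g_i}(T')=\emptyset$. One of them can serve as $T_i$.

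Let $\F=\bigcup_i\F_i$. We have $I_{g_i}(E_i)\subset I_{g_i}(T_i)\cup I_{w_i^2}(A_i)\notin\LL$. The set $R$ added by $\QQ(\F)$ is almost contained in $E_i$. Hence $\min(R\setminus n)>g_i(n)$ for almost all $n\notin I_{g_i}(E_i)$. This proves (1).

For (2), let $\dot f$ be a name for an element of $\Lambda$. For each $m$ choose a maximal antichain $\A_m$ and a function $v_m:\A_m\to\w$ with $p\Vdash\dot f(m)=v_m(p)$ for all $p\in\A_m$. The sequence $\sigma=\la(\A_m,v_m):m\in\w\ra$ is hereditarily countable. Take $i_0$ with $\sigma\in M_{i_0}$ and $\bigcup_m\A_m\subset\QQ(\F_{i_0})$. We show that $S_\alpha(\dot f)$ is forced to be $\V_\alpha$-positive for all $\alpha\geq\gamma_{i_0}$.

Fix such an $\alpha$, a set $A\in\V_\alpha$, and a condition $(s,E)$. Choose a finite $J\subset\w_1$ with $i_0\in J$ and $\bigcap_{i\in J}E_i\subset^\ast E$. Put
$$j=\max\{i\in J:\gamma_i\leq\alpha\},\qquad J'=\{i\in J:i>j\}.$$
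Since $j\geq i_0$, each $\A_m$ belongs to $M_j$ and is a maximal antichain of $\QQ(\F_j)$. So for $n$ with $s\subset n$, the set $s\cup(T_j\setminus n)$ satisfies a unique $p_{n,m}\in\A_m$. As $\sigma,T_j\in M_j'$, there is $h\in\Lambda\cap M'_j$ such that $h(m)$ bounds both $v_m(p_{n,m})$ and the stem of $p_{n,m}$ whenever $s\subset n\leq m$.

By (c), $S_\alpha(h)\in\V_\alpha$. For $i\in J'$ we have $\beta\leq\alpha<\gamma_i$ and $h\in M'_i$, so $A_i\in\V_\alpha$ and $h\circ e_\alpha\leq^\ast w_i$. Choose
$$n\in A\cap S_\alpha(h)\cap\bigcap_{i\in J'}A_i$$
so large that $s\subset n$, that $\bigcap_{i\in J}E_i\setminus n\subset E$, that $T_j\setminus n\subset E_i$ for $i\in J\setminus J'$, and that $b:=h(e_\alpha(n))\leq w_i(n)$ for $i\in J'$. Then $[n,b]\subset I_{w_i}(A_i)\subset E_i$ for $i\in J'$. Consequently $T_j\cap[n,b]\subset E$.

Put $t=s\cup(T_j\cap[n,b])$. Let $E'$ be the intersection of $E\setminus[0,b]$ with the second coordinates of the conditions $p_{n,m}$, $m\in[n,e_\alpha(n)]$. The stems of these conditions lie in $[0,b]$, so $(t,E')$ extends all of them, as well as $(s,E)$. It forces $\dot f(m)\leq h(m)\leq c_\alpha(m)$ for all $m\in[n,e_\alpha(n)]$. Thus it forces $n\in A\cap S_\alpha(\dot f)$.
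\end{proof}

\begin{proof}[Proof of Theorem~\ref{con}]
We construct a finite support iteration $\la\PP_\xi,\dot\QQ_\xi:\xi<\w_2\ra$ of $\sigma$-centered posets of size at most $\w_1$. The intermediate models $V_\xi$, $\xi<\w_2$, satisfy CH, and $\mathfrak c=\w_2$ in $V_{\w_2}$. At the same time we construct names for sequences $\vec\V^\xi$, $\xi\leq\w_2$, which increase with $\xi$ and are good in $V_\xi$.

Assign a pair $0<\beta<\gamma<\w_1$ to each $\xi<\w_2$, so that every pair is assigned to cofinally many successor ordinals. As usual, $\diamondsuit(S)$ provides along the construction $\PP_\delta$-names $\dot\LL_\delta$, $\delta\in S$, with the following property. For each $\PP_{\w_2}$-name $\dot\LL$ for an ultrafilter, $\dot\LL\cap V_\delta=\dot\LL_\delta$ is forced for stationarily many $\delta\in S$. (One guesses the set of pairs $(p,\tau)$ such that $\tau$ is a nice name for a subset of $\w$ and $p\Vdash\tau\in\dot\LL$; compare \cite[Section~2]{MST06}.)

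\emph{Successor steps.} Suppose that $\xi\in S$ and that, in $V_\xi$, the set $\LL_\xi$ is an ultrafilter and $\vec\V^\xi$ is separated. Then let $\QQ_\xi$ be the poset from Lemma~\ref{mathias} for $\LL_\xi$, and obtain $\vec\V^{\xi+1}$ from Lemma~\ref{good}(2). In all other cases add a Cohen real and apply Lemma~\ref{cohen} to the pair assigned to $\xi$.

\emph{Limit steps.} Put $\V^{<\delta}_\alpha=\bigcup_{\xi<\delta}\V^\xi_\alpha$. If $\cf(\delta)>\w$, then every real of $V_\delta$ appears at an earlier stage. So $\vec\V^{<\delta}$ is good, and we take it as $\vec\V^\delta$.

Let $\delta=\sup_k\delta_k$, where $\delta_0<\delta_1<\cdots$. By Lemma~\ref{good}(2) it is enough to check that $\vec\V^{<\delta}$ is admissible. Let $\dot f$ be a $\PP_\delta$-name for an element of $\Lambda$. In $V_{\delta_k}$ choose an interpretation $h_k$ of $\dot f$ with respect to the quotient forcing. By the ccc there is $\gamma<\w_1$ such that $S_\alpha(\dot h_k)\in\dot\V_\alpha^{\delta_k}$ is forced for all $k$ and all $\alpha\geq\gamma$. Suppose that $\alpha\geq\gamma$ and that some $p$ forces $S_\alpha(\dot f)\cap\dot A=\emptyset$, where $\dot A$ is a $\PP_{\delta_k}$-name for an element of $\V^{\delta_k}_\alpha$. Increasing $k$, we may assume that $p\in\PP_{\delta_k}$. Pass to an extension by a $\PP_{\delta_k}$-generic filter containing $p$, and pick $n\in A\cap S_\alpha(h_k)$. Some condition of the quotient forces $n\in S_\alpha(\dot f)$, a contradiction.

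This completes the construction. In $V_{\w_2}$ the sequence $\vec\V^{\w_2}$ is good, so $\lc=\w_1$ by Lemma~\ref{good}(1).

Finally, let $\LL$ be an ultrafilter in $V_{\w_2}$, and let $C\subset\w^\w$ have size $\w_1$. There is a club of $\delta<\w_2$ below which each pair $(\beta,\gamma)$ is assigned to cofinally many successor ordinals. For $\delta\in S$ in this club, $\vec\V^\delta$ is separated by Lemma~\ref{cohen}. Choose such a $\delta$ with $C\subset V_\delta$ and $\LL\cap V_\delta=\LL_\delta$. By Lemma~\ref{mathias}(1), $\QQ_\delta$ adds a $\leq_\LL$-bound for $C$. Hence $\mathfrak b(\LL)=\w_2$.
\end{proof}

\begin{thebibliography}{MM}

\bibitem{BPS} Banakh, T.; Protasov, I.; Slobodianiuk, S., {\it Densities, submeasures and partitions of groups,} arXiv:1303.4612.

\bibitem{BRZ10} Banakh, T.; Repov\v{s}, D.; Zdomskyy, L., {\it $o$-Boundedness of free topological groups,} Topology Appl. \textbf{157} (2010), 466--481.

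\bibitem{BRZ11} Banakh, T.; Repov\v{s}, D.; Zdomskyy, L., {\it On the length of chains of proper subgroups covering a topological group,} Arch. Math. Logic \textbf{50} (2011), 411--421. Statements are numbered as in arXiv:1011.1031.

\bibitem{Bl86} Blass, A., {\it Near coherence of filters. I. Cofinal equivalence of models of arithmetic,} Notre Dame J. Form. Log. \textbf{27} (1986), 579--591.

\bibitem{BM99} Blass, A.; Mildenberger, H., {\it On the cofinality of ultrapowers,} J. Symbolic Logic \textbf{64} (1999), 727--736.

\bibitem{MN90} Macpherson, H.D.; Neumann, P.M., {\it Subgroups of infinite symmetric groups,} J. Lond. Math. Soc. (2) \textbf{42} (1990), 64--84.

\bibitem{MS21} Mildenberger, H.; Shelah, S., {\it The cofinality of the symmetric group and the cofinality of ultrapowers,} Israel J. Math. \textbf{242} (2021), 97--128.

\bibitem{MST06} Mildenberger, H.; Shelah, S.; Tsaban, B., {\it Covering the Baire space by families which are not finitely dominating,} Ann. Pure Appl. Logic \textbf{140} (2006), 60--71.

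\bibitem{Ne03} Newelski, L., {\it The diameter of a Lascar strong type,} Fund. Math. \textbf{176} (2003), 157--170.

\bibitem{Ro13} Rosendal, C., {\it Global and local boundedness of Polish groups,} Indiana Univ. Math. J. \textbf{62} (2013), 1621--1678.

\bibitem{To98} Thomas, S., {\it Groupwise density and the cofinality of the infinite symmetric group,} Arch. Math. Logic \textbf{37} (1998), 483--493.

\bibitem{Zi21} Zielinski, J., {\it Locally Roelcke precompact Polish groups,} Groups Geom. Dyn. \textbf{15} (2021), 1175--1196.

\end{thebibliography}
\end{document}
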